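\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\Sph{\mathbb S}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\fu{\mathfrak u}
\def\fJ{\mathfrak J}
\def\cI{\mathcal I}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cW{\mathcal W^1}
\def\sU{\mathsf U}
\def\ub{u_{\mathrm b}}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\lv{\langle v\rangle}
\def\ts{\tilde\sigma}
\def\tl{\tilde\lambda}

\begin{document}
\title{Sharp error estimates for fractional Fermi pencil-beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the error made when a narrow beam solution of the fractional Fokker--Planck equation is replaced by a fractional Fermi pencil-beam. The result covers every dimension, every fractional exponent and every resolution of the 1-Wasserstein distance, total variation included. We also obtain the sharp error between the pencil-beam and radiative transfer with Henyey--Greenstein scattering.
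\end{abstract}
\maketitle

\section{Introduction}

A laser beam that crosses a turbulent medium is deflected very often, and almost always by a small angle. Its density $u(x,\theta)$ on $Q=\RR^d\times\Sph^{d-1}$ solves the stationary radiative transfer equation
\[
\theta\cdot\nabla_xu+\lambda u=\int_{\Sph^{d-1}}k(x,\theta,\theta')\big(u(x,\theta')-u(x,\theta)\big)\,d\theta'+f .
\]
A common model takes $k$ proportional to $((1-g)^2+g|\theta-\theta'|^2)^{-\frac{d-1}2-s}$ with $s\in(0,1)$. For $d=3$ and $s=1/2$ this is the Henyey--Greenstein kernel \cite{HG}. The limit $g\to1$ leads to a fractional Fokker--Planck equation \cite{AS}; see also \cite{GPR}. When scattering has small strength $\eps^{2s}$ the beam has width $\eps$, and it is usually replaced by a Fermi pencil-beam, which is explicit in Fourier variables.

For local angular diffusion, this replacement was derived asymptotically by B\"orgers and Larsen \cite{BL} and justified by Bal and Palacios \cite{BP1}. The fractional case is the subject of \cite{BP2}. Let $u$, $\fu$ and $\ub$ be the Fokker--Planck, pencil-beam and ballistic solutions, and let $\cW_\kappa$ be the 1-Wasserstein distance at resolution $\kappa^{-1}$. Theorem 1.1 of \cite{BP2} states that
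\begin{equation}\label{old}
\cW_\kappa(u,\fu)\le C_{s'}\eps^{2s'}\kappa^{s'},\qquad
c\min\{\eps\kappa,1\}\le\cW_\kappa(\ub,\fu)\le C_{s'}(\eps\kappa)^{\min\{2s',1\}}
\end{equation}
for $0<s'<s$, with $s'>2s-1$ if $d=2$. These bounds underlie the study of off-axis laser detection in \cite{BP3}, and we know of no later improvement. A quantitative comparison of the pencil-beam with radiative transfer itself is left open in \cite[\S2.4]{BP2}.

In this paper we replace \eqref{old} by matching upper and lower bounds, and we carry out that comparison.

\subsection{The kinetic equations}
Let $d\ge2$ and $0<\eps\le1/2$. We write $n=d-1$, $\alpha=2s$, $N=(0,\dots,0,1)$ and $a\wedge b=\min\{a,b\}$. Both kinetic models belong to the family
\begin{equation}\label{eq}
\theta\cdot\nabla_xu+\lambda(x)u=\eps^\alpha\sigma(x)\cI_hu+f,\qquad
\cI_hu(\theta)=2^\alpha c_{n,s}\int_{\Sph^{n}}\frac{u(\theta')-u(\theta)}{(4h^2+|\theta-\theta'|^2)^{\frac{n+\alpha}2}}\,d\theta',
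\end{equation}
where $h\ge0$ and $c_{n,s}$ is the constant in the singular integral for $(-\Delta)^s$ on $\RR^n$. For $h=0$ the integral is a principal value, and \eqref{eq} is the fractional Fokker--Planck equation of \cite{BP2}. For $h=(1-g)/(2\sqrt g)$ it is radiative transfer with the kernel above, a constant factor $1+O(h)$ being included in $\sigma$.

We assume throughout that
\[
0<\sigma_0\le\sigma\le\sigma_0^{-1},\qquad0<\lambda_0\le\lambda\le\lambda_0^{-1},\qquad\sigma,\lambda\in C^\beta\ \text{ for some }\beta\in[1,2].
\]
Here $C^\beta$ consists of the bounded Lipschitz functions whose gradient, when $\beta>1$, is globally H\"older of exponent $\beta-1$. The case $\beta=1$ is the hypothesis of \cite{BP2}.

We denote by $u_h$ the solution for the point source $f=\delta_{(0,N)}$ (see Theorem \ref{thm:wp}) and put $u=u_0$. The ballistic solution $\ub$ has the same source and no scattering term.

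\subsection{Pencil-beams}
We use the coordinates $(y,t,v)\in\RR^n\times\RR\times\RR^n$ given by
\[
x=(x',t)=(2y,t),\qquad\theta=\lv^{-2}(2v,1-|v|^2),\qquad\lv=(1+|v|^2)^{1/2}.
\]
Let $\ts(t)=\sigma(0,t)$ and $\tl(t)=\lambda(0,t)$, and put
\[
k_h(w)=c_{n,s}(h^2+|w|^2)^{-\frac{n+\alpha}2},\qquad
\cA_h\Phi(v)=\frac12\int\big(\Phi(v+w)+\Phi(v-w)-2\Phi(v)\big)k_h(w)\,dw .
\]
Thus $\cA_0=-(-\Delta_v)^s$. The pencil-beam equation is
\begin{equation}\label{fermi}
\partial_tU+v\cdot\nabla_yU+\tl U=\eps^\alpha\ts\cA_hU\quad(t>0),\qquad U|_{t=0}=\delta(y)\delta(v).
\end{equation}
Its solution $U_t$ is given in \eqref{Uhat}. It defines a measure $\fu_h$ on $Q$ by
\[
\la\fu_h,\psi\ra=\int_0^\infty\la U_t,\lv^{-2n}\psi\ra\,dt .
\]
The measure $\fu=\fu_0$ is exactly the approximation of \cite{BP2}, whose stretched variables are $X'=y/\eps$ and $V=v/\eps$. For $h>0$, $\fu_h$ is a screened small-angle approximation of the kind introduced by Moli\`ere \cite{M}.

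\subsection{The distance}
For $\kappa\in[1,\infty]$, let $BL_\kappa$ be the set of continuous $\psi$ on $Q$ with $\|\psi\|_\infty\le1$ and $\mathrm{Lip}(\psi)\le\kappa$. We set
\[
\cW_\kappa(\mu,\nu)=\sup_{\psi\in BL_\kappa}\la\mu-\nu,\psi\ra .
\]
This increases with $\kappa$, and $\cW_\infty(\mu,\nu)$ is the total variation norm $\|\mu-\nu\|$.

\subsection{Main results}
Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ never depend on $\eps$, $\kappa$ or $h$. In the upper bounds they depend only on $d,s,\beta,\sigma_0,\lambda_0$ and the $C^\beta$ norms of $\sigma,\lambda$. In the lower bounds they may depend on the medium, and so may the threshold in ``$\eps$ small''.

With $\kappa_\eps=\kappa\wedge\eps^{-1}$, define
\[
\rho(\eps,\kappa)=\eps^{2s}\Big(1+\int_1^{\kappa_\eps}b^{2s-2}db\Big)\asymp
\begin{cases}\eps^{2s},&s<1/2,\\ \eps(1+\log\kappa_\eps),&s=1/2,\\ \eps^{2s}\kappa_\eps^{2s-1},&s>1/2.\end{cases}
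\]
We also need
\[
B_\beta(r)=\int_1^\infty\frac{1\wedge(rq)^\beta}{q^{1+2s}}\,dq,\qquad B=B_1 .
\]
This function is constant for $r\ge1$. For $r\le1$ it is comparable to $r^{\beta\wedge2s}$ if $\beta\ne2s$, and to $r^{2s}\log(e/r)$ if $\beta=2s$. Note that $\rho(\eps,\infty)\asymp B(\eps)$.

\begin{theorem}\label{thm:main}
For all $d\ge2$, $s\in(0,1)$ and $\kappa\in[1,\infty]$,
\begin{equation}\label{main}
\cW_\kappa(u,\fu)\lesssim\rho(\eps,\kappa)+B_\beta(\eps),\qquad\cW_\kappa(\ub,\fu)\asymp B(\eps\kappa).
\end{equation}
In particular $\|u-\fu\|\lesssim B(\eps)$ for Lipschitz coefficients. The first estimate is optimal: for each of its two terms there is a medium of class $C^\beta$ in which $\cW_\kappa(u,\fu)$ is at least a constant times that term, for all small $\eps$ and all $\kappa$.
\end{theorem}

If $\beta>2s$, which is automatic for $s<1/2$, the first bound is simply $\rho(\eps,\kappa)$. It reaches the endpoint $s'=s$ of \eqref{old}. It also lowers $\kappa^s$ to $\kappa_\eps^{2s-1}$, to a logarithm, or to $1$. At the scale of the beam, $\kappa=\eps^{-1}$, the bound $\eps^{s'}$ of \eqref{old} becomes $\eps^{2s\wedge1}$, with a logarithm at $s=1/2$.

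For merely Lipschitz coefficients and $s>1/2$, the error can be of order $\eps$ already at $\kappa=1$. So the first estimate in \eqref{old} needs more than Lipschitz regularity when $s'>1/2$.

When $\beta>2s$ we can identify the order of the error in each individual medium. Call a coefficient $a$ \emph{flat} if $\nabla_{x'}a(0,t)=0$ for all $t>0$.

\begin{theorem}[Exact order in each medium]\label{thm:class}
Let $\beta>2s$, let $\eps$ be small and let $\kappa\in[1,\infty]$. If $s<1/2$, then $\cW_\kappa(u,\fu)\asymp\eps^{2s}$. If $s\ge1/2$, then
\[
\cW_\kappa(u,\fu)\asymp
\begin{cases}
\rho(\eps,\kappa)&\text{if $\lambda$ is not flat},\\
\eps^{2s}+B(\eps)B(\eps\kappa)&\text{if $\lambda$ is flat, $\sigma$ is not, and }(d,s)\ne(2,\frac12),\\
\eps^{2s}&\text{in all other cases}.
\end{cases}
\]
\end{theorem}

The next theorem concerns radiative transfer. For $0<h\le\eps/2$ put
\[
E(\eps,h,\kappa)=\eps^{-2s}h^{2-2s}\int_h^\eps(1\wedge\kappa\ell)\,\ell^{4s-3}\,d\ell .
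\]
Thus $E(\eps,h,\infty)\asymp(h/\eps)^{2s\wedge(2-2s)}$, with an extra factor $\log(\eps/h)$ when $s=1/2$.

\begin{theorem}[Radiative transfer]\label{thm:rte}
Let $\kappa\in[1,\infty]$. Uniformly in $h\ge0$,
\begin{equation}\label{unif}
\cW_\kappa(u_h,\fu_h)\lesssim\rho(\eps,\kappa)+B_\beta(\eps).
\end{equation}
For $0<h\le\eps/2$ we have $\cW_\kappa(\fu_h,\fu)\asymp E(\eps,h,\kappa)$, and therefore
\begin{equation}\label{rte}
\cW_\kappa(u_h,\fu)\lesssim\rho(\eps,\kappa)+B_\beta(\eps)+E(\eps,h,\kappa).
\end{equation}
For small $\eps$, the two sides of \eqref{rte} are comparable if $s<1/2$. They are also comparable if $\beta>2s\ge1$ and $\lambda$ is not flat.
\end{theorem}

For the classical kernel ($d=3$, $s=1/2$), the ratio $\Delta=h/\eps$ is comparable to the mean free path. In that case \eqref{rte} gives $\|u_h-\fu\|\lesssim\eps\log\frac1\eps+\Delta\log\frac1\Delta$.

Finally we allow general sources. Let $u_h[f]$ solve \eqref{eq} with source $f$. Let $\fu_h^z$ be the pencil-beam issued from $z\in Q$, defined in Euclidean coordinates in which $z=(0,N)$. Put $\fu_h[f]=\int\fu_h^z\,f(dz)$.

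\begin{theorem}[Superposition]\label{thm:sup}
For finite measures $f,f'$ on $Q$, $h\ge0$ and $\kappa\in[1,\infty]$,
\[
\cW_\kappa(u_h[f],\fu_h[f'])\lesssim\big(\rho(\eps,\kappa)+B_\beta(\eps)\big)(\|f\|+\|f'\|)+\cW_\kappa(f,f').
\]
\end{theorem}

The choices $f'=\delta_{(0,N)}$, $f'=f$ and $f'$ atomic correspond to the narrow sources, continuous superpositions and discrete superpositions of \cite{BP2}.

Two ideas in the proof come from \cite[\S4.1]{BP2}: the residual of the pencil-beam is tested against a backward solution, and the symmetry of the beam cancels the first-order variation of the coefficients. An auxiliary bound of order $\eps^{1\wedge2s'}$ that involves only the supremum of the test function appears in \cite[Lemma 4.2]{BP2}. Our gain comes from estimating tails instead of moments, uniformly in $h$. This shows that the curvature of the sphere costs only $\eps^{2s}$ in total variation. What is left of the residual is explicit and can be estimated from both sides.

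Section \ref{sec:wp} treats \eqref{eq} with measure sources, and Section \ref{sec:pb} contains the tail estimates. Theorems \ref{thm:main}--\ref{thm:rte} are proved in Section \ref{sec:narrow}, and Theorem \ref{thm:sup} in Section \ref{sec:sup}.

\section{Radiative transfer and Fokker--Planck equations with measure sources}\label{sec:wp}

We measure derivatives on $Q$ with the fields $\partial_{x_i}$ and $\theta_i\partial_{\theta_j}-\theta_j\partial_{\theta_i}$, which commute with $\cI_h$. Pairing each $\theta'$ with its geodesic reflection through $\theta$ gives
\begin{equation}\label{Ibound}
\|\cI_h\varphi\|_\infty\lesssim r^{-\alpha}\big(\|\varphi\|_\infty+r^2\|\nabla^2\varphi\|_\infty\big),\qquad0<r\le1 .
\end{equation}
The same pairing and dominated convergence show that $\cI_h:C_b^2\to C_b$ is norm continuous in $h\ge0$. Put
\[
\cL_h\varphi=-\theta\cdot\nabla_x\varphi+\lambda\varphi-\eps^\alpha\sigma\cI_h\varphi .
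\]
A finite signed measure $u$ \emph{solves} \eqref{eq} if $\la u,\cL_h\varphi\ra=\la f,\varphi\ra$ for all $\varphi\in C_c^2(Q)$. By a cutoff in $x$, the identity then holds for all $\varphi\in C_b^2(Q)$. Integrable weak solutions in the sense of \cite{BP2} are solutions in this sense.

\begin{theorem}\label{thm:wp}
For each finite signed measure $f$, equation \eqref{eq} has exactly one solution $u_h[f]$. It satisfies $\|u_h[f]\|\le\lambda_0^{-1}\|f\|$, and it is nonnegative if $f$ is. For bounded Borel $\psi$,
\[
\la u_h[f],\psi\ra=\la f,G\psi\ra,\qquad\text{where }G\psi(z)=\la u_h[\delta_z],\psi\ra .
\]
\end{theorem}

The proof is in Appendix \ref{app}. Note that $G\cL_h\varphi=\varphi$ for $\varphi\in C_b^2$. The ballistic analogue of $G$ is
\[
G_{\rm b}\psi(x,\theta)=\int_0^\infty e^{-\int_0^t\lambda(x+r\theta)dr}\psi(x+t\theta,\theta)\,dt .
\]
Since $\lambda$ is Lipschitz and $\lambda\ge\lambda_0$, $G_{\rm b}$ maps $BL_\kappa$ into a fixed multiple of $BL_\kappa$.

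\section{Analysis of the pencil-beam equation}\label{sec:pb}

\subsection{The solution and its scaling}
Let $\Psi_h(\eta)=\int(1-\cos\eta\cdot w)k_h(w)\,dw$, so that $\Psi_0(\eta)=|\eta|^\alpha$. We set
\begin{equation}\label{Uhat}
U_t=e^{-\int_0^t\tl}J_t,\qquad
\widehat{J_t}(\xi,\eta)=\exp\Big(-\eps^\alpha\int_0^t\ts(r)\Psi_h(\eta+(t-r)\xi)\,dr\Big).
\end{equation}
By the L\'evy--Khintchine formula, $J_t$ is a probability measure, invariant under $(y,v)\mapsto(-y,-v)$. Differentiating $\widehat{U_t}(\xi,\eta-t\xi)$ in $t$ gives \eqref{fermi} in the weak form
\begin{equation}\label{weak}
\int_0^\infty\la U_t,-\partial_t\Phi-v\cdot\nabla_y\Phi+\tl\Phi-\eps^\alpha\ts\cA_h\Phi\ra\,dt=\Phi(0,0,0),\qquad\Phi\in C_c^2(\RR^{2n+1}).
\end{equation}

At depth $t$ we use the scaled variable $Z=(Y,W)$ defined by
\[
\ell=\eps t^{1/\alpha},\qquad y=t\ell Y,\qquad v=\ell W .
\]
In this variable $J_t$ becomes the measure $\fJ$ with
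\begin{equation}\label{Jhat}
\widehat\fJ(\xi,\eta)=\exp\Big(-\int_0^1a(\tau)\Psi_\mu(\eta+\tau\xi)\,d\tau\Big),
\end{equation}
where $a(\tau)=\ts(t(1-\tau))$ and $\mu=h/\ell$. The operators $v\cdot\nabla_y$ and $\eps^\alpha\cA_h$ become $t^{-1}W\cdot\nabla_Y$ and $t^{-1}\cA_\mu$.

\subsection{Tail estimates}
Let $T_p$ be translation by $p$, and put
\[
D_p=D_p^1=T_p-1,\qquad D_p^2=T_p+T_{-p}-2 .
\]
Then $\la D_p^2M,\Phi\ra=-\la D_pM,D_p\Phi\ra$. For $w\in\RR^n$, the symbols $T_w$ and $D_w^j$ refer to $p=(0,w)$. For a signed measure $M$ on $\RR^{2n}$ we define the norm
\[
[M]=\sup_{R\ge0}\,(1+R)^\alpha\,|M|(\{|Z|\ge R\}).
\]
It satisfies $\|M\|\le[M]\lesssim\int(1+|Z|^2)\,d|M|$. Since $|Z_1+Z_2|\ge R$ forces $|Z_1|\ge R/2$ or $|Z_2|\ge R/2$, we also have $[M_1*M_2]\le8[M_1][M_2]$.

For $\mu=0$ and constant $a$, sharp pointwise bounds on $\fJ$ are known \cite{G,HZ}. We need variable $a$ and uniformity in $\mu$, and for $\mu>0$ the measure $\fJ$ has an atom. The following proof separates small and large jumps, as in \cite{HZ}, and conditions on a subordinator, as in \cite{Z}.

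\begin{lemma}\label{lem:tail}
Let $\fJ=\fJ_a$ be given by \eqref{Jhat}, with $\mu\ge0$ and $\sigma_0/2\le a\le\sigma_0^{-1}$. Put $\bar\mu=1\wedge\mu$. The following bounds are uniform in $a$ and $\mu$.
\begin{enumerate}
\item $[\fJ]\lesssim1$, and $[D_p^j\fJ]\lesssim|p|^j+\bar\mu^j$ for $|p|\le2$ and $j=1,2$. Hence $\|D_p^j\fJ\|\lesssim|p|^j+\bar\mu^j$ for all $p$.
\item For $\tau\in[0,1]$, $\big[\int|D^2_{(\tau w,w)}\fJ|\,k_\mu(w)\,dw\big]\lesssim1$.
\item If $\pi$ is a finite signed measure on $[0,1]$, then $\widehat\fJ\cdot\int\Psi_\mu(\eta+\tau\xi)\,\pi(d\tau)$ is the Fourier transform of a measure $M$ with $[M]\lesssim\|\pi\|$.
\item $[W\cdot\nabla_Y\fJ]\lesssim1+\mathrm{Lip}(a)$ and $\|\fJ_{a_1}-\fJ_{a_2}\|\lesssim\|a_1-a_2\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a constant $c_s>0$,
\[
k_\mu(w)=\int_0^\infty(4\pi r)^{-n/2}e^{-|w|^2/4r}\,m(dr),\qquad m(dr)=c_se^{-\mu^2/4r}r^{-1-s}dr .
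\]
Hence $\Psi_\mu(\eta)=\int(1-e^{-r|\eta|^2})\,m(dr)$. Splitting $m$ at $r=1$ gives
\begin{equation}\label{split}
\fJ=P*P',\qquad P'=e^{-\|\nu\|}\sum_{i\ge0}\frac{\nu^{*i}}{i!}.
\end{equation}
Here $\nu$ is the image of $a(\tau)k'(w)\,d\tau dw$ under $(\tau,w)\mapsto(\tau w,w)$, and $k'$ is the part of $k_\mu$ coming from $r>1$. As $k'\le k_0$ and $\int k'\lesssim1$, we have $[\nu]\lesssim1$, and so $[P']\lesssim1$. It remains to prove (1) for $P$.

Let $(\tau_i,r_i)$ be a Poisson point process on $[0,1]\times(0,1]$ with intensity $a(\tau)d\tau\,m(dr)$. By Campbell's formula, $\widehat P=\EE e^{-q}$ with $q(\xi,\eta)=\sum r_i|\eta+\tau_i\xi|^2$. So $P=\EE\gamma$, where $\gamma$ is the centered Gaussian measure with Fourier transform $e^{-q}$.

The sum $S=\sum r_i$ satisfies $\EE S^2\lesssim1$. Let $S_1$ and $S_2$ be its partial sums over $\tau_i\le1/3$ and $\tau_i\ge2/3$, and let $S_*=S_1\wedge S_2$. For $\tau\le1/3$ and $\tau'\ge2/3$ we have $|\eta+\tau\xi|^2+|\eta+\tau'\xi|^2\gtrsim|(\xi,\eta)|^2$. Averaging over such pairs of points, with weights $r_ir_j/(S_1S_2)$, gives the lower bound in
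\[
S_*|(\xi,\eta)|^2\lesssim q(\xi,\eta)\le2S|(\xi,\eta)|^2 .
\]
Thus $\int|Z|^2d\gamma\lesssim S$, which gives $[P]\lesssim1$. Differentiating the Gaussian density gives, for $|p|\le2$,
\begin{equation}\label{gauss}
\int(1+|Z|^2)\,d|D_p^j\gamma|\lesssim(1+S)\big(1\wedge|p|^jS_*^{-j/2}\big).
\end{equation}

If $S_*<r$, then one of the two intervals carries no point with $r_i\in[r,2r]$. For $\mu^2\le r\le1/2$ this has probability at most $2\exp(-cr^{-s})$. Hence $\PP(S_*<r)\lesssim r^3$ for all $r\ge\bar\mu^2$, and
\[
\EE\big(1\wedge|p|^{2j}S_*^{-j}\big)\le\PP(S_*<\bar\mu^2)+|p|^{2j}\,\EE\big(S_*^{-j};\,S_*\ge\bar\mu^2\big)\lesssim\bar\mu^6+|p|^{2j}.
\]
Now (1) follows from \eqref{gauss} and the Cauchy--Schwarz inequality.

(2) By (1), the region $|w|\le1$ contributes at most $C\int_{|w|\le1}(|w|^2+\bar\mu^2)k_\mu\,dw$. This is bounded, because $k_\mu\le k_0$ and $\int k_\mu=C\mu^{-\alpha}$ for $\mu>0$. The region $|w|>1$ contributes a measure dominated by $C\fJ+2\fJ*\nu_\tau$, where $\nu_\tau$ is the image of $1_{|w|>1}k_0\,dw$ under $w\mapsto(\tau w,w)$. Since $[\nu_\tau]\lesssim1$, (2) follows.

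(3) Take $M=-\frac12\iint D^2_{(\tau w,w)}\fJ\,k_\mu(w)\,dw\,\pi(d\tau)$ and use (2).

(4) The Fourier transform of $W\cdot\nabla_Y\fJ$ is $-\xi\cdot\nabla_\eta\widehat\fJ$. On functions of $\eta+\tau\xi$, the operator $\xi\cdot\nabla_\eta$ acts as $\partial_\tau$. Integrating by parts in $\tau$,
\[
-\xi\cdot\nabla_\eta\widehat\fJ=\widehat\fJ\cdot\Big(a(1)\Psi_\mu(\eta+\xi)-a(0)\Psi_\mu(\eta)-\int_0^1a'(\tau)\Psi_\mu(\eta+\tau\xi)\,d\tau\Big),
\]
and (3) applies. For the second bound, differentiate \eqref{Jhat} along the segment from $a_1$ to $a_2$ and use (3) with $\pi=(a_1-a_2)\,d\tau$.
\end{proof}

The exceptional case of Theorem \ref{thm:class} comes from the next lemma.

\begin{lemma}\label{lem:plane}
If $n=\alpha=1$ and $\mu=0$, then $\|Y\cA_0\fJ\|\lesssim L:=1+\mathrm{Lip}(a)$.
\end{lemma}

\begin{proof}
We have $\eta\,\partial_\xi|\eta+\tau\xi|=\tau|\eta+\tau\xi|-\tau^2\partial_\tau|\eta+\tau\xi|$. So the Fourier transform of $Y\partial_W\fJ$ is
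\[
-\eta\,\partial_\xi\widehat\fJ=\widehat\fJ\cdot\Big(\int_0^1(3\tau a+\tau^2a')|\eta+\tau\xi|\,d\tau-a(1)|\eta+\xi|\Big).
\]
Since $\fJ=\fJ_{a/2}*\fJ_{a/2}$, Lemma \ref{lem:tail}(3) gives $Y\partial_W\fJ=\fJ_{a/2}*M$ with $[M]\lesssim L$. Therefore $[Y\partial_W\fJ]\lesssim L$, and
\[
\|YD_w^2\fJ\|\le|w|\,\|D_w(Y\partial_W\fJ)\|\lesssim L|w|^2 .
\]
For $|w|>1$ we instead split at $|Y|=|w|$ and get
\[
\|YD_w^2\fJ\|\le4|w|^{1/2}\int|Y|^{1/2}d\fJ+2|w|\,|Y\partial_W\fJ|(\{|Y|>|w|\})\lesssim L|w|^{1/2}.
\]
Integrating against $k_0(w)=c|w|^{-2}$ proves the lemma.
\end{proof}

\subsection{Integrability properties}
For a nondecreasing function $\omega\ge0$, let
\[
\cM[\omega]=\eps^\alpha\int_\eps^\infty\omega(r)r^{-1-\alpha}dr .
\]
Direct computation gives
\begin{equation}\label{moments}
\begin{gathered}
\cM[1\wedge r^\beta]=B_\beta(\eps),\qquad\cM[1\wedge r^2]\asymp\eps^\alpha,\\
\cM[1\wedge\kappa r]=B(\eps\kappa),\qquad\cM[(1\wedge r)(1\wedge\kappa r)]\asymp\rho(\eps,\kappa).
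\end{gathered}
\end{equation}
For a measure $M$ in $(y,v)$, let $[M]_t$ be its norm in the scaled variable at depth $t$. We also introduce the positive measure
\[
\sU=\Big(U_t+|v\cdot\nabla_yU_t|+\eps^\alpha\int|D_w^2U_t|\,k_h(w)\,dw\Big)1_{t>0}\,dt .
\]
It dominates $\fu_h$ and $\eps^\alpha|\cA_hU_t|\,dt$.

\begin{lemma}\label{lem:int}
Suppose that $\omega(r)\le(r/\eps)^s\omega(\eps)$ for $r\le\eps$. Then
\begin{align}
\int\omega(|x'|+|v|)\,d|M|&\lesssim t^{1/2}(1+t)^3\,[M]_t\,\cM[\omega],\label{int1}\\
\int\omega(|x'|+|v|)\,d\sU&\lesssim\cM[\omega].\label{int2}
\end{align}
The hypothesis holds for the weights in \eqref{moments}, provided $\eps\kappa\le1$ in the case of $1\wedge\kappa r$.
\end{lemma}

\begin{proof}
We have $|x'|+|v|\le c\eps|Z|$ with $c=2(1+t)t^{1/\alpha}$. By the layer-cake formula, the left side of \eqref{int1} is at most
\[
\alpha[M]_t\int_0^\infty\omega(c\eps R)(1+R)^{-1-\alpha}dR .
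\]
In this integral the range $cR\le1$ contributes $O(c^s\omega(\eps))$, and the range $cR>1$ at most $c^\alpha\cM[\omega]$. Since $\omega(\eps)\le\alpha\cM[\omega]$, this proves \eqref{int1}. By Lemma \ref{lem:tail}, the slice of $\sU$ at depth $t$ has norm $[\,\cdot\,]_t\lesssim e^{-\lambda_0t}(1+t^{-1})$. Integrating \eqref{int1} in $t$ gives \eqref{int2}.
\end{proof}

\section{Error analysis for narrow beams}\label{sec:narrow}

\subsection{The residual of the pencil-beam}
Fix a smooth radial function $\chi(v)$ with values in $[0,1]$, supported in $|v|<1$ and equal to $1$ on $|v|\le1/2$. Define measures on $Q$, carried by $t>0$, by
\[
R_\lambda=\chi\,(\lambda-\tl)\,U_t\,dt,\qquad R_\sigma=-\eps^\alpha\chi\,(\sigma-\ts)\,\cA_hU_t\,dt,\qquad R=R_\lambda+R_\sigma .
\]
By \eqref{int2},
\begin{equation}\label{Rsize}
|R_\lambda|+|R_\sigma|\lesssim(1\wedge|x'|)\,\sU,\qquad\|R_\lambda\|+\|R_\sigma\|\lesssim B(\eps).
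\end{equation}

\begin{lemma}\label{lem:res}
For all $h\ge0$ and all bounded Borel $\psi$,
\begin{equation}\label{rep}
\la\fu_h-u_h,\psi\ra=\la R,G\psi\ra+O(\eps^\alpha\|\psi\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\fu=\chi U_t\,dt$. Since $|\chi-\lv^{-2n}|\lesssim1\wedge|v|^2$, \eqref{int2} gives $\|\bar\fu-\fu_h\|\lesssim\eps^\alpha$. We shall prove that
\begin{equation}\label{res}
\la\bar\fu,\cL_h\varphi\ra=\varphi(0,N)+\la R,\varphi\ra+O(\eps^\alpha\|\varphi\|_\infty),\qquad\varphi\in C_c^2(Q).
\end{equation}
This says that $\bar\fu$ solves \eqref{eq} with source $\delta_{(0,N)}+R+R_0$, where $\|R_0\|\lesssim\eps^\alpha$. Then \eqref{rep} follows from Theorem \ref{thm:wp}.

Put $\Phi=\chi\varphi$ and $\varpi=|v|^2/\lv^2$. In our coordinates,
\[
\theta\cdot\nabla_x=\partial_t+v\cdot\nabla_y-\varpi\,(v\cdot\nabla_y+2\partial_t).
\]
By \eqref{weak}, the error in \eqref{res} equals $I_1-I_2$, where
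\[
I_1=\int_0^\infty\la U_t,(v\cdot\nabla_y+2\partial_t)(\varpi\Phi)\ra\,dt,\qquad
I_2=\eps^\alpha\int_0^\infty\big\la U_t,\sigma\big(\chi\cI_h\varphi-\cA_h(\chi\varphi)\big)\big\ra\,dt .
\]

\smallskip\noindent\emph{Estimation of $I_1$.}
We remove $\partial_t$ by applying \eqref{weak} to $\varpi\Phi$, which vanishes at the origin. This gives
\[
I_1=\int_0^\infty\la v\cdot\nabla_yU_t+2\tl U_t-2\eps^\alpha\ts\cA_hU_t,\ \varpi\Phi\ra\,dt .
\]
As $\varpi\le1\wedge|v|^2$, \eqref{int2} yields $|I_1|\lesssim\eps^\alpha\|\varphi\|_\infty$.

\smallskip\noindent\emph{Estimation of $I_2$.}
As $h\to0$, the function paired with $U_t$ converges uniformly and $U_t$ converges weakly. So it is enough to find a bound that is uniform in $h>0$, and for such $h$ all integrals below converge absolutely.

The identities $|\theta-\theta'|=2|v-v'|/(\lv\la v'\ra)$ and $d\theta'=2^n\la v'\ra^{-2n}dv'$ give
\[
\chi\cI_h\varphi(v)=\int H(v,v+w)\big(\varphi(v+w)-\varphi(v)\big)k_h(w)\,dw,
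\]
where
\[
H(v,v')=\frac{\chi(v)\lv^{n+\alpha}\la v'\ra^{\alpha-n}}{\big(1+\vartheta(\lv^2\la v'\ra^2-1)\big)^{(n+\alpha)/2}},\qquad\vartheta=\frac{h^2}{h^2+|w|^2}.
\]
If $|v|\le1<|w|$, then $|\theta-\theta'|\gtrsim1$. Hence the region $|w|>1$ contributes $O(\|\varphi\|_\infty)$ to both $\chi\cI_h\varphi$ and $\cA_h(\chi\varphi)$, and $O(\eps^\alpha\|\varphi\|_\infty)$ to $I_2$.

The region $|w|\le1$ contributes $\eps^\alpha\int\la M_t,\sigma\varphi\ra\,dt$ to $I_2$, where
\begin{gather*}
M_t=\int_{|w|\le1}\big(A_wT_wU_t-A'_wU_t\big)k_h(w)\,dw,\\
A_w(v)=H(v-w,v)-\chi(v),\qquad A_w'(v)=H(v,v+w)-\chi(v).
\end{gather*}
Adding the contributions of $w$ and $-w$, we find
\begin{equation}\label{Mt}
\begin{split}
2M_t=\int_{|w|\le1}\Big(&A_wD_w^2U_t+(A_{-w}-A_w)D_{-w}U_t\\
&+(A_w+A_{-w}-A'_w-A'_{-w})U_t\Big)k_h(w)\,dw .
\end{split}
\end{equation}

The number $\vartheta\in[0,1]$ is the same for $w$ and $-w$, so we may treat it as a parameter. The function $H$ is smooth, uniformly in $\vartheta$, with $H(0,0)=1$ and $\nabla H(0,0)=0$. The coefficients in \eqref{Mt} vanish for $|v|\ge2$. Taylor's formula therefore gives
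\begin{gather*}
|A_w|\lesssim(1\wedge|v|^2)+|w|^2,\qquad|A_{-w}-A_w|\lesssim|w||v|^s+|w|^2,\\
|A_w+A_{-w}-A'_w-A'_{-w}|\lesssim|w|^2 .
\end{gather*}
The terms $|w|^2$ contribute $O(e^{-\lambda_0t})$ to $\|M_t\|$. By \eqref{int2}, the term $1\wedge|v|^2$ contributes $O(\eps^\alpha)$ to $\eps^\alpha\int\|M_t\|\,dt$. For the remaining term we claim that
\[
\int|v|^s\,d|D_wJ_t|\lesssim|w|^s+h^s .
\]
If $|w|\ge\ell$, the left side is $O(\ell^s+|w|^s)$. If $|w|<\ell$, Lemma \ref{lem:tail}(1) bounds it by $C\ell^s\big(|w|/\ell+1\wedge(h/\ell)\big)$. Both cases give the claim. Finally,
\[
\int_{|w|\le1}|w|\,(|w|^s+h^s)\,k_h(w)\,dw\lesssim\int_{|w|\le1}|w|^{1-s-n}dw<\infty .
\]
So this term also contributes $O(e^{-\lambda_0t})$ to $\|M_t\|$, and $|I_2|\lesssim\eps^\alpha\|\varphi\|_\infty$.
\end{proof}

From \eqref{rep} and \eqref{Rsize} we obtain at once
\begin{equation}\label{tv}
\|u_h-\fu_h\|\lesssim B(\eps).
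\end{equation}

\subsection{Comparison with ballistic transport}
Let $\psi\in BL_\kappa$. Then
\[
|\lv^{-2n}\psi(y,t,v)-\psi(0,t,0)|\lesssim1\wedge\kappa(|x'|+|v|).
\]
So \eqref{int2} gives $\cW_\kappa(\ub,\fu_h)\lesssim B(\eps\kappa)$ when $\eps\kappa\le1$. For $\eps\kappa>1$ this bound is trivial. By \eqref{tv}, the same bound holds for $\cW_\kappa(\ub,u_h)$. Our hypotheses are invariant under rigid motions, so the source may be placed at any point of $Q$. Hence
\begin{equation}\label{GGb}
\|G\psi-G_{\rm b}\psi\|_\infty\lesssim B(\eps\kappa),\qquad\psi\in BL_\kappa .
\end{equation}

For the lower bound let $h=0$. The function on $\RR^n$ with Fourier transform $e^{-|\eta|^\alpha}$ is comparable to $(1+|\cdot|)^{-n-\alpha}$ \cite{BG}. By \eqref{Uhat}, for $t\in[1,2]$,
\begin{equation}\label{marg}
\text{both $v$ and $x'$ have densities}\ \asymp\eps^\alpha(\eps+|\cdot|)^{-n-\alpha}\ \text{under }J_t .
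\end{equation}
The function $\psi=1\wedge\kappa|\theta-N|$ vanishes on the support of $\ub$, while
\[
\la\fu,\psi\ra\gtrsim\eps^\alpha\int_\eps^1(1\wedge\kappa r)\,r^{-1-\alpha}dr\gtrsim B(\eps\kappa).
\]
This proves the second estimate in \eqref{main} for finite $\kappa$. The case $\kappa=\infty$ follows by monotonicity.

\subsection{Upper bounds for the pencil-beam approximation}

\begin{proof}[Proof of \eqref{unif} and of the first estimate in \eqref{main}]
By \eqref{tv} we may assume $\eps\kappa\le1$. Split $R=R^e+R^o$ into its even and odd parts under $(y,v)\mapsto(-y,-v)$. The measures $U_t$ and $\cA_hU_t$ are even. The even parts of $\lambda-\tl$ and $\sigma-\ts$ are $O(1\wedge|x'|^\beta)$. Hence $\|R^e\|\lesssim B_\beta(\eps)$ by \eqref{int2}.

Let $\psi\in BL_\kappa$. The odd part of $G_{\rm b}\psi$ is $O(1\wedge\kappa(|x'|+|v|))$. So \eqref{int2}, \eqref{Rsize} and \eqref{GGb} give
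\[
|\la R^o,G\psi\ra|\le|\la R^o,G_{\rm b}\psi\ra|+\|R^o\|\,\|G\psi-G_{\rm b}\psi\|_\infty\lesssim\rho(\eps,\kappa)+B(\eps)B(\eps\kappa).
\]
Now $\alpha\cM$ is integration against a probability measure, and both $1\wedge r$ and $1\wedge\kappa r$ are nondecreasing. Chebyshev's integral inequality and \eqref{moments} give $B(\eps)B(\eps\kappa)\lesssim\rho(\eps,\kappa)$. We conclude by \eqref{rep}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:class}]
Here $h=0$ and $B_\beta(\eps)\asymp\eps^\alpha$. In view of \eqref{main}, we may assume that $\alpha\ge1$ and that $\lambda$ is flat. Then $|\lambda-\tl|\lesssim1\wedge|x'|^\beta$, so $\|R_\lambda\|\lesssim\eps^\alpha$ and
\begin{equation}\label{repflat}
\la\fu-u,\psi\ra=\la R_\sigma,G\psi\ra+O(\eps^\alpha\|\psi\|_\infty).
\end{equation}
If $\sigma$ is flat, then $\|R_\sigma\|\lesssim\eps^\alpha$ for the same reason. If $n=\alpha=1$, we use $|\sigma-\ts|\lesssim t\ell|Y|$ and Lemma \ref{lem:plane} to get
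\[
\|R_\sigma\|\lesssim\int_0^\infty e^{-\lambda_0t}\,\ell\,(1+t)\,dt\lesssim\eps .
\]

It remains to treat the middle case. By \eqref{tv} we may assume $\eps\kappa\le1$. Let $\psi\in BL_\kappa$. Replacing $G$ by $G_{\rm b}$ in \eqref{repflat} costs $O(B(\eps)B(\eps\kappa))$. With $\Phi=\chi G_{\rm b}\psi$ we have $|D_w\Phi|\lesssim1\wedge\kappa|w|$ and
\[
\la R_\sigma,G_{\rm b}\psi\ra=\frac{\eps^\alpha}2\int_0^\infty\!\!\int\la D_wU_t,(\sigma-\ts)D_w\Phi\ra\,k_0(w)\,dw\,dt .
\]
Translation in $v$ does not change $x'$. So Lemma \ref{lem:tail}(1) and \eqref{int1} give
\[
\int(1\wedge|x'|)\,d|D_wJ_t|\lesssim\Big(1\wedge\frac{|w|}\ell\Big)t^{1/2}(1+t)^3B(\eps).
\]
Moreover,
\[
\eps^\alpha\int\Big(1\wedge\frac{|w|}\ell\Big)(1\wedge\kappa|w|)\,k_0(w)\,dw\lesssim\frac{\kappa\ell+B(\kappa\ell)}t\lesssim\frac{1+t^{1/\alpha}}t\,B(\eps\kappa).
\]
Integration in $t$ gives $|\la R_\sigma,G_{\rm b}\psi\ra|\lesssim B(\eps)B(\eps\kappa)$.
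\end{proof}

\subsection{Lower bounds for the pencil-beam approximation}
In this subsection $\eps$ is small, and $U_t$, $J_t$ and $R_\sigma$ refer to $h=0$. The first bound comes from backscattering. It applies to any approximation that vanishes behind the source.

\begin{lemma}\label{lem:back}
For $0\le h\le1$ and any finite measure $\nu$ carried by $\{t\ge0\}$, we have $\cW_1(u_h,\nu)\gtrsim\eps^\alpha$.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_1(t)\varphi_2(\theta)$. Here $\varphi_1\in C_b^\infty$ equals $e^{-2t/\lambda_0}$ for $t\ge0$, and $\varphi_2\ge0$ is smooth, nonzero and supported in $\{\theta_d\le-1/2\}$. The function $\psi=(-\theta\cdot\nabla_x\varphi+\lambda\varphi)_+$ is bounded and Lipschitz, and it vanishes for $t\ge0$. Since $u_h\ge0$ and $\la u_h,\cL_h\varphi\ra=\varphi(0,N)=0$,
\[
\la u_h-\nu,\psi\ra=\la u_h,\psi\ra\ge\eps^\alpha\la u_h,\sigma\cI_h\varphi\ra=\eps^\alpha\big(\la\ub,\sigma\cI_h\varphi\ra+O(B(\eps))\big).
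\]
The last step uses \eqref{GGb}. Finally, $\la\ub,\sigma\cI_h\varphi\ra\gtrsim\cI_h\varphi_2(N)\gtrsim1$.
\end{proof}

This proves the lower bounds of order $\eps^\alpha$ in Theorem \ref{thm:class}. It also shows that any bound $\cW_\kappa(u_h,\fu)\ge cX-C\eps^\alpha$ improves to $\cW_\kappa(u_h,\fu)\gtrsim X+\eps^\alpha$. We use this repeatedly below.

\smallskip\noindent\emph{Optimality of $B_\beta(\eps)$.}
Take $\sigma=1$ and $\lambda=1+|x'|^\beta/(1+|x'|^\beta)$. The test function $\varphi=1$ gives $\la u,\lambda\ra=1$. By \eqref{int2} and \eqref{marg},
\[
\la\fu,\lambda\ra=1+\int_0^\infty e^{-t}\la J_t,\lambda-1\ra\,dt+O(\eps^\alpha)\ge1+cB_\beta(\eps)-C\eps^\alpha .
\]
Hence $\cW_1(u,\fu)\gtrsim B_\beta(\eps)$.

\smallskip
For the rest of this subsection let $\beta>\alpha\ge1$. The rates in Theorem \ref{thm:class} are constant for $\kappa\ge\eps^{-1}$, so we assume $\kappa\le\eps^{-1}$.

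Call $\varphi$ \emph{$\kappa$-admissible} if $\varphi$ and $\theta\cdot\nabla_x\varphi$ lie in a fixed multiple of $BL_\kappa$, and $\|\nabla^j\varphi\|_\infty\lesssim\kappa\eps^{1-j}$ for $j=2,3$. Apply \eqref{Ibound} with $r=\eps$ to such a $\varphi$ and to its first derivatives. We find that $\cL_h\varphi$ lies in a fixed multiple of $BL_\kappa$, so
\begin{equation}\label{adm}
\cW_\kappa(u_h,\fu)\gtrsim|\la\fu-u_h,\cL_h\varphi\ra| .
\end{equation}

Suppose that $a\in\{\lambda,\sigma\}$ is not flat, and let $\gamma(t)=\nabla_{x'}a(0,t)$. After a rotation about the axis, its first component satisfies $\gamma_1\gtrsim1$ on a compact interval $I\subset(0,\infty)$. Fix a smooth $\zeta\ge0$, nonzero and supported in $I$. For $t\in I$ and $1\le b\le\eps^{-1}$,
\begin{equation}\label{sine}
a-\tilde a=\sin(\gamma\cdot x')+O(1\wedge|x'|^\beta),\qquad\la J_t,\sin(\gamma\cdot x')\sin(bv_1)\ra\gtrsim\eps^\alpha b^{\alpha-1}.
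\end{equation}
The first statement is Taylor's formula. In the second, the left side equals
\[
\tfrac12\big(\widehat{J_t}(2\gamma,-be_1)-\widehat{J_t}(2\gamma,be_1)\big),
\]
and both exponents in \eqref{Uhat} are bounded. For $0\le r\le t$, the numbers $|be_1\pm2r\gamma|^2$ are $O(b^2)$ and differ by $8br\gamma_1$. Hence $|be_1+2r\gamma|^\alpha-|be_1-2r\gamma|^\alpha\gtrsim rb^{\alpha-1}$, which proves \eqref{sine}.

\begin{lemma}\label{lem:lambda}
If $\lambda$ is not flat, then $\cW_\kappa(u_h,\fu)\gtrsim\rho(\eps,\kappa)$ for $0\le h\le1$.
\end{lemma}

\begin{proof}
Let $k=\kappa\wedge(\delta/\eps)$, where $\delta$ is a small constant and $\eps\le\delta$. Put
\[
\varphi=\zeta(t)\chi(v)\int_1^k\sin(bv_1)\,\frac{db}b .
\]
The sine integral is bounded, so $\|\nabla^j\varphi\|_\infty\lesssim k^j$ for $0\le j\le3$, and $\varphi$ is $k$-admissible. Also $\la u_h,\cL_h\varphi\ra=\varphi(0,N)=0$.

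The function $\varphi$ is odd and $\fu$ is even. The operator $\cL_h$ with coefficients $\tl,\ts$ preserves parity. Therefore
\[
\la\fu-u_h,\cL_h\varphi\ra=\la\fu,(\lambda-\tl)\varphi\ra-\eps^\alpha\la\fu,(\sigma-\ts)\cI_h\varphi\ra .
\]
In the first term we replace $\lambda-\tl$ by $\sin(\gamma\cdot x')$ and $\chi\lv^{-2n}$ by $1$, at a cost $O(\eps^\alpha)$. By \eqref{sine}, the result is at least $c\eps^\alpha\int_1^kb^{\alpha-2}db$. The second term is $O((\eps k)^\alpha B(\eps))$, by \eqref{Ibound} with $r=1/k$. With \eqref{adm} and Lemma \ref{lem:back} we obtain
\[
\cW_\kappa(u_h,\fu)\ge c\rho(\eps,k)-C(\eps k)^\alpha B(\eps),
\]
where $c$ and $C$ do not depend on $\delta$.

If $\alpha>1$, then $(\eps k)^\alpha B(\eps)\lesssim\eps k\,\rho(\eps,k)\le\delta\rho(\eps,k)$. If $\alpha=1$, we write $\log\frac1\eps=\log k+\log\frac1{\eps k}$ and get $\eps kB(\eps)\lesssim\delta\log(e/\delta)\rho(\eps,k)$. So the negative term is absorbed for a small fixed $\delta$. Since $k\ge\delta\kappa$, we have $\rho(\eps,k)\gtrsim\rho(\eps,\kappa)$.
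\end{proof}

\begin{lemma}\label{lem:sigma}
If $\lambda$ is flat, $\sigma$ is not, and $(n,\alpha)\ne(1,1)$, then $\cW_\kappa(u,\fu)\gtrsim B(\eps)B(\eps\kappa)$.
\end{lemma}

\begin{proof}
By \eqref{repflat}, \eqref{adm} and Lemma \ref{lem:back}, it is enough to find a $\kappa$-admissible $\varphi$ with
\[
\la R_\sigma,\varphi\ra\ge cB(\eps)B(\eps\kappa)-C\eps^\alpha .
\]

\noindent\emph{The case $\alpha>1$.}
Take $\varphi=\eps\kappa\,\zeta(t)\chi(v)\sin(v_1/\eps)$. By \eqref{int2}, the factors $\chi$ in $\la R_\sigma,\varphi\ra$ can be removed at a cost $O(\eps^\alpha)$. Since $-\eps^\alpha\cA_0\sin(v_1/\eps)=\sin(v_1/\eps)$, \eqref{sine} with $b=1/\eps$ gives $\la R_\sigma,\varphi\ra\ge c\eps^2\kappa-C\eps^\alpha$, as required.

\smallskip\noindent\emph{The case $\alpha=1$, $n\ge2$.}
If $\kappa\le\eps^{-1/2}$, then $B(\eps)B(\eps\kappa)\lesssim\eps$ and there is nothing to prove. By monotonicity in $\kappa$, we may thus assume $\eps^{-1/2}\le\kappa\le\delta/\eps$, with $\delta$ a small constant.

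The test function will concentrate near the set where $y$ and $v$ are parallel, which is where a particle lies after one large deflection. Consider the regions
\begin{align*}
\Gamma&=\{\eps^{1/2}\le y_1\le\eps^{1/4},\ |y-y_1e_1|\le c_1y_1,\ |v|\le C_1y_1\},\\
\Gamma'&=\{2\eps^{1/2}\le y_1\le\eps^{1/4}/2,\ |y-y_1e_1|\le c_1y_1/2,\ |v|\le C_1y_1/2\}.
\end{align*}
We take $C_1=16/\min I$, and $c_1\le1$ so small that $\sigma-\ts\gtrsim y_1$ on $\Gamma$ for $t\in I$. Let $\phi(y,v)\in[0,1]$ be supported in $\Gamma$ and equal to $1$ on $\Gamma'$, with $|\nabla^j\phi|\lesssim y_1^{-j}\le\kappa^j$. Put
\[
\varphi=\zeta(t)\,\phi\,F(p),\qquad p=v_2-\frac{v_1y_2}{y_1},\qquad F(p)=\kappa\int_\eps^{1/\kappa}e^{-p^2/r^2}dr .
\]
We have $|F|+|pF'|\lesssim1$, $|F'|+|pF''|\lesssim\kappa$, and $|F^{(j)}|\lesssim\kappa\eps^{1-j}$ for $j=2,3$. On $\Gamma$ we have $|\nabla^jp|\lesssim y_1^{1-j}$ and $v\cdot\nabla_yp=-(v_1/y_1)p$. It follows that $\varphi$ is $\kappa$-admissible. Also $\chi\varphi=\varphi$.

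The function $F_0=(-\partial_p^2)^{1/2}e^{-p^2}$ is smooth, $F_0(0)>0$, and $F_0(p)=O(p^{-2})$ at infinity. For $y$ in the projection of $\Gamma$, $p$ is linear in $v$ and $1\le|\nabla_vp|\le2$. Hence
\[
-\cA_0F(p)=\kappa|\nabla_vp|\int_\eps^{1/\kappa}F_0(p/r)\,\frac{dr}r=\kappa|\nabla_vp|F_0(0)\log_+\frac1{\kappa\max\{\eps,|p|\}}+O(\kappa).
\]
Furthermore,
\[
\cA_0(\phi F)-\phi\,\cA_0F=F\cA_0\phi+\int D_w\phi\,D_wF\,k_0\,dw=O(\kappa).
\]
The terms $O(\kappa)$ contribute $O(\eps\kappa B(\eps))$ to $\la R_\sigma,\varphi\ra$, and the logarithmic term has a nonnegative integrand. So for any fixed $C_2\ge1$ and $\delta<1/C_2$,
\begin{equation}\label{cone}
\la R_\sigma,\varphi\ra\ge c\,\eps\kappa\log\frac1{C_2\eps\kappa}\int\zeta(t)\int_{\Gamma'\cap\{|p|\le C_2\eps\}}y_1\,dJ_t\,dt-C\eps\kappa B(\eps).
\end{equation}

By \eqref{split} we have $\fJ\gtrsim P*\nu$. The measure $P$ gives mass at least $1/2$ to a fixed ball, and $k'(w)\gtrsim|w|^{-n-1}$ for $|w|\ge1$. So for $t\in I$, $J_t$ dominates a measure that places weight $c\eps|w|^{-n-1}d\tau\,dw$ within distance $O(\eps)$ of the point $(t\tau w,w)$, for $|w|\ge\ell$.

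Restrict to $\tau\in[1/2,1]$ and to $w$ in a narrow cone about $e_1$ with $C\eps^{1/2}\le|w|\le\eps^{1/4}/C$. This weight then lies in $\Gamma'$, with $y_1\gtrsim|w|$. Since $p(t\tau w,w)=0$, it also lies in $\{|p|\le C_2\eps\}$ for a suitable $C_2$. Hence the inner integral in \eqref{cone} is at least $c\eps\log(1/\eps)\asymp B(\eps)$. For small $\delta$, \eqref{cone} now gives $\la R_\sigma,\varphi\ra\gtrsim B(\eps)B(\eps\kappa)$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:class} are now proved.

\subsection{Approximation of radiative transfer}

\begin{proof}[Proof of Theorem \ref{thm:rte}]
We have already proved \eqref{unif}. It remains to show that $\cW_\kappa(\fu_h,\fu)\asymp E$. This gives \eqref{rte} by the triangle inequality. In the cases listed at the end of the theorem it also gives $\cW_\kappa(u_h,\fu)\ge cE-C\rho$, while Lemmas \ref{lem:back} and \ref{lem:lambda} give $\cW_\kappa(u_h,\fu)\gtrsim\rho$. Together these yield $\cW_\kappa(u_h,\fu)\gtrsim\rho+E$.

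Write $\fJ^\mu$ for the measure \eqref{Jhat}, with $\mu=h/\ell$.

\smallskip\noindent\emph{Upper bound.}
Since $k_0\ge k_\mu$, we have $\fJ^0=\fJ^\mu*\Pi$ for a symmetric infinitely divisible law $\Pi$ with
\[
\int|p|^2\,\Pi(dp)\lesssim\int|w|^2(k_0-k_\mu)\,dw=C\mu^{2-\alpha}.
\]
Let $\psi\in BL_\kappa$, and let $\Phi$ be $\lv^{-2n}\psi$ in the scaled variable at depth $t$. Then $|\Phi|\le1$ and $\mathrm{Lip}(\Phi)\le L:=C(1+t)\kappa\ell$. By the symmetry of $\Pi$,
\[
\la\fJ^0-\fJ^\mu,\Phi\ra=\frac12\int\la D_p^2\fJ^\mu,\Phi\ra\,\Pi(dp)=-\frac12\int\la D_p\fJ^\mu,D_p\Phi\ra\,\Pi(dp).
\]
For $\mu\le1$, Lemma \ref{lem:tail}(1) bounds the two integrands by $C(|p|^2+\mu^2)$ and $CL|p|(|p|+\mu)$ respectively. The difference is therefore $O((1\wedge L)\mu^{2-\alpha})$. For $\mu>1$ it is $O(1\wedge L\mu)$, because $\int|p|\,\Pi(dp)\lesssim\mu$. Thus
\[
\cW_\kappa(\fu_h,\fu)\lesssim\int_0^\infty e^{-\lambda_0t}(1+t)\Big((1\wedge\kappa h)1_{\ell<h}+(1\wedge\kappa\ell)(h/\ell)^{2-\alpha}1_{\ell\ge h}\Big)dt .
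\]
We have $dt=\alpha\eps^{-\alpha}\ell^{\alpha-1}d\ell$, so the range $h\le\ell\le\eps$ contributes $O(E)$. The range $\ell<h$ contributes $O((1\wedge\kappa h)(h/\eps)^\alpha)$, and the range $\ell>\eps$ contributes $O((1\wedge\kappa\eps)(h/\eps)^{2-\alpha})$. These are controlled by the parts $[h,2h]$ and $[\eps/2,\eps]$ of the integral defining $E$.

\smallskip\noindent\emph{Lower bound.}
As $E$ is constant for $\kappa\ge1/h$, we may assume $\kappa<\infty$. Let $\psi=0$ for $t\notin(0,2)$, and otherwise
\[
\psi=\big(1\wedge(2-t)\big)A(t)\,\lv^{2n}e^{-|v|^2/\ell^2},\qquad A(t)=1\wedge\kappa\ell\wedge\kappa\eps t .
\]
Since $A/\ell\le\kappa$ and $A/t+|A'|\lesssim\kappa$, the function $\psi$ lies in a fixed multiple of $BL_\kappa$. With $\bar a=\int_0^1a$,
\[
\la\fJ^\mu-\fJ^0,e^{-|W|^2}\ra=c\int e^{-|\eta|^2/4}\big(e^{-\bar a\Psi_\mu(\eta)}-e^{-\bar a\Psi_0(\eta)}\big)d\eta .
\]
The integrand is nonnegative. For $\mu\le1$ and $1/2\le|\eta|\le1$,
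\[
\Psi_0(\eta)-\Psi_\mu(\eta)\gtrsim\int_{|w|\le\mu}|w|^2(k_0-k_\mu)\,dw\gtrsim\mu^{2-\alpha}.
\]
It follows that
\[
\la\fu_h-\fu,\psi\ra\gtrsim\int_{(h/\eps)^\alpha}^1A(t)\,(h/\ell)^{2-\alpha}dt .
\]
If $\alpha\le1$, then $A=1\wedge\kappa\ell$ on $[0,1]$ and the integral equals $\alpha E$. If $\alpha>1$, then $E\asymp(1\wedge\kappa\eps)(h/\eps)^{2-\alpha}$, and the range $1/2\le t\le1$ already gives this amount.
\end{proof}

\begin{remark}
In \eqref{eq} we included a factor $1+O(h)$ in $\sigma$. Omitting it from the pencil-beam changes $\fu$ by $O(h)$ in total variation, by Lemma \ref{lem:tail}(4). Now $h\le\eps^\alpha$ if $\alpha\le1$, and $h\le\eps(h/\eps)^{2-\alpha}\lesssim E$ if $\alpha>1$. So \eqref{rte} holds with either normalization.
\end{remark}

\section{Superposition of pencil-beams}\label{sec:sup}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Let $\psi\in BL_\kappa$ and $\Phi(z)=\la\fu_h^z,\psi\ra$, so that $|\Phi|\le\lambda_0^{-1}$. Applying \eqref{unif} at each source point gives $\|G\psi-\Phi\|_\infty\lesssim\rho(\eps,\kappa)+B_\beta(\eps)$. We also have
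\[
\la u_h[f]-\fu_h[f'],\psi\ra=\la f,G\psi-\Phi\ra+\la f-f',\Phi\ra .
\]
This settles the case $\kappa=\infty$. For finite $\kappa$ we claim that
\begin{equation}\label{lip}
|\Phi(z_1)-\Phi(z_2)|\le C\kappa|z_1-z_2|+C\eps^\alpha .
\end{equation}
Granting this, the function $\inf_{z'}(\Phi(z')+C\kappa|z-z'|)$ lies in a fixed multiple of $BL_\kappa$ and is within $C\eps^\alpha$ of $\Phi$. So $|\la f-f',\Phi\ra|\lesssim\cW_\kappa(f,f')+\eps^\alpha(\|f\|+\|f'\|)$, and the theorem follows.

To prove \eqref{lip}, take $z_1=(0,N)$ and $\delta=|z_1-z_2|$. There is a rigid motion $\mathcal T$ that sends $z_1$ to $z_2$ and moves each $(x,\theta)$ by $O(\delta(1+|x|))$. Then $\Phi(z_2)=\la\fu',\psi\circ\mathcal T\ra$, where $\fu'$ is a pencil-beam issued from $(0,N)$ whose axial coefficients differ from $\ts,\tl$ by $O(\delta(1+t))$. By \eqref{Uhat} and Lemma \ref{lem:tail}(4), $\|\fu'-\fu_h\|\lesssim\delta$. Distinguishing $|x'|\le1$ from $|x'|>1$, we also have
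\[
|\psi\circ\mathcal T-\psi|\lesssim\kappa\delta(1+t)+(1\wedge|x'|^2).
\]
By \eqref{int2}, the integral of the right side against $\fu_h$ is $O(\kappa\delta+\eps^\alpha)$. This proves \eqref{lip}.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:wp}}\label{app}

We use two standard facts \cite[\S II.3, \S III.1]{EN}. The first is the Lumer--Phillips theorem: if $A$ is densely defined and dissipative, and $L-A$ has dense range for some $L>0$, then the closure of $A$ generates a contraction semigroup. The second is the bounded perturbation theorem: adding a bounded operator $K$ to the generator of a semigroup bounded by $e^{\omega t}$ gives the generator of a semigroup bounded by $e^{(\omega+\|K\|)t}$.

Let $\mathcal D$ be the closure of $C_c^2(Q)$ in $C_b^2(Q)$. Evaluating at a positive maximum gives
\[
\lambda_0\sup\varphi_+\le\sup(\cL_h\varphi)_+,\qquad\varphi\in\mathcal D .
\]
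Suppose that $\cL_h\mathcal D$ is dense in $C_0(Q)$. Then $\cL_h^{-1}$ extends to a positive operator $G$ on $C_0(Q)$ of norm at most $\lambda_0^{-1}$, and $G^*f$ is the unique solution. The formula for bounded Borel $\psi$ follows by a monotone class argument. So we only have to prove density.

Write
\[
\cL_h=\sigma(c-A),\qquad c=\lambda/\sigma,\qquad A=b\cdot\nabla_x+\eps^\alpha\cI_h,\qquad b=\theta/\sigma .
\]
By the maximum principle, $A$ with domain $\mathcal D$ is dissipative on $C_0(Q)$. It is enough to show that $(L-A)\mathcal D$ is dense for some $L>0$. Indeed, the two facts above, with $K=\sup c-c$, then show that the closure of $A-c$ generates a semigroup bounded by $e^{-t\inf c}$. That closure is therefore surjective.

Let $b_j$ be the mollification of $b$ in $x$ at scale $1/j$. Then $|b_j-b|\lesssim1/j$, $|\nabla b_j|\lesssim1$ and $|\nabla^2b_j|\lesssim j$. Give $\mathcal D$ the norm
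\[
\|\varphi\|_{(j)}=\|\varphi\|_\infty+\|\nabla\varphi\|_\infty+j^{-1}\|\nabla^2\varphi\|_\infty,
\]
with derivatives taken along the fields of Section \ref{sec:wp}. Commute these fields with $b_j\cdot\nabla_x$ and apply Gronwall's lemma. This shows that the flow of $b_j$ acts on $\mathcal D$ as a strongly continuous semigroup bounded by $e^{C_0t}$, with $C_0$ independent of $j$.

For $h'>0$ we can write $\eps^\alpha\cI_{h'}=\Lambda(K'-1)$, where $\Lambda>0$ and $K'$ is an averaging operator that commutes with the fields. So $K'$ is a contraction on $\mathcal D$, and $A'=b_j\cdot\nabla_x+\eps^\alpha\cI_{h'}$ also generates a semigroup on $\mathcal D$ bounded by $e^{C_0t}$.

Let $L=C_0+1$ and $\psi\in\mathcal D$. Then $\varphi=(L-A')^{-1}\psi$ belongs to $\mathcal D$, and $\|\varphi\|_{(j)}\le\|\psi\|_{(1)}$. Consequently
\[
\|(L-A)\varphi-\psi\|_\infty\lesssim\big(j^{-1}+j\,\|\cI_{h'}-\cI_h\|_{C_b^2\to C_b}\big)\|\psi\|_{(1)} .
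\]
Letting $h'\downarrow h$ and then $j\to\infty$ proves that $(L-A)\mathcal D$ is dense. \qed

\end{document}
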